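\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Wh}{\mathrm{Wh}_\psi}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\X}{\mathscr{X}_{Q,n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathbf{g}}

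\title[Local coefficients for general parabolic subgroups]{Determinants of local coefficients matrices for general parabolic subgroups of covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Shahidi and Szpruch computed the determinant of the local coefficients matrix of a covering group for an unramified principal series and a simple reflection. We give an exact formula for every parabolic subgroup, every Weyl element and every genuine inducing representation of depth zero and finite length. It holds for all tame covers of $\GL_r$, for tame covers of odd degree of symplectic and orthogonal groups, and for tame covers of any split group whose degree is prime to the order of the Weyl group. The determinant is a product of rank-one Plancherel measures and gamma factors, read off from the Jacquet modules of the inducing representation. The cubic cover of $\SL_3$ shows that no formula of this kind holds for all tame covers. We also treat constituents of principal series of positive depth.
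\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over a $p$-adic field $F$, and let $\wt G$ be an $n$-fold Brylinski--Deligne cover \cite{BD}. Let $P=MN$ be a standard parabolic subgroup, $\sigma$ a genuine representation of $\wt M$ of finite length, and $w$ a Weyl element taking the simple roots of $M$ to simple roots. The standard intertwining operator $T(w,\sigma)$ induces an endomorphism $\cT(w,\sigma)$ of the twisted Jacquet module of $\sigma$. Its transpose acts on the Whittaker space $\Wh(\sigma)$, and is represented by the \emph{local coefficients matrix} of \cite{Szp1,GSS}.

For $n=1$ and irreducible generic $\sigma$, the operator $\cT(w,\sigma)$ is the reciprocal of Shahidi's local coefficient. By multiplicativity \cite{Sha}, it is a product of rank-one factors attached to the supercuspidal support of $\sigma$. The proof uses that $\sigma$ has the same Whittaker space as an induced representation containing it. This fails for $n>1$: the first space is usually a proper subquotient of the second, and the determinant on the larger space does not give the determinant on the smaller.

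The main theorem of Gao, Shahidi and Szpruch \cite[Theorem 1.1]{GSS} concerns the case where $M$ is the torus, $\sigma$ is unramified, $w$ is a simple reflection and $\mu_{2n}\subset F^\times$. It says that $\det\cT(w,\sigma)$ is an explicit monomial times $\mu^{-a}\gamma^{-b}$, where $\mu$ is the Plancherel measure and $\gamma$ is a gamma factor or a metaplectic gamma factor. Szpruch \cite{Szp2} later obtained such formulas for ramified principal series of tame covers of $\SL_2$; see also \cite{GSS3}. As far as we know, the determinant formulas in the literature are all for induction from the torus. The passage to a general Levi subgroup is singled out as a basic difficulty in \cite[\S1]{GSS}, and it is the subject of this paper.

\subsection{Outline and main results}
We assume that $p\nmid n$ and $\mu_n\subset F^\times$. Let $W$ be the Weyl group and $\X=Y/Y_{Q,n}$ the finite group of \cite{GSS}; its exponent divides $n$.

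In \S\ref{S:det} we attach to a depth zero representation $\sigma$ a multiset $\cE(\sigma)$ of cardinality $\dim\Wh(\sigma)$, defined by the composition factors of certain Jacquet modules of $\sigma$. An element of $\cE(\sigma)$ is a pair $(\fc,\pi_0)$. Here $\pi_0$ is a supercuspidal representation of a Levi subgroup $\wt L_0\subset\wt M$ in the support of $\sigma$, and $\fc$ is a generic cuspidal type of $\pi_0$ over the residue field. Each $\fc$ comes with a vector $y_\fc\in Y\otimes\R$. We write $\sigma_z$ for an unramified twist in a dominant direction, and $[f]$ for a rational function $f(z)$ divided by its leading term at $z=0$.

\begin{thm}\label{T:A}
Let $\sigma$ be a genuine representation of $\wt M$ of depth zero and finite length. Assume one of the following:
\begin{enumerate}
\item[(a)] $G=\GL_r$;
\item[(b)] $G$ is symplectic or special orthogonal, and $|\X|$ is odd;
\item[(c)] $|\X|$ is prime to $|W|$;
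\item[(d)] the constituents of $\sigma$ occur in principal series, and every prime dividing $|\X|$ is good for $G$ and prime to $|Z(G)/Z(G)^0|$;
\item[(e)] $M$ is maximal and $\sigma$ is supercuspidal.
\end{enumerate}
Then
\begin{equation}\label{E:main}
\det\cT(w,\sigma_z)=\prod_{(\fc,\pi_0)\in\cE(\sigma)}\epsilon(w,\fc)
\prod_{\beta(y_\fc)=0}\kappa_\beta(\fc,\pi_{0,z})
\prod_{\beta(y_\fc)>0}\big[\mu_\beta(\pi_{0,z})^{-1}\big],
\end{equation}
where $\beta$ runs over the reduced positive roots relative to $L_0$ which $w$ makes negative.
\end{thm}

Here $\epsilon(w,\fc)$ is the reciprocal of a local coefficient of the finite group $G(O/\fp)$. The factor $\mu_\beta$ is a rank-one Plancherel measure, and $\kappa_\beta$ is a normalized eigenvalue of a rank-one supercuspidal local coefficients matrix. Thus \eqref{E:main} is a form of multiplicativity for covers. For $n=1$ one can take all $y_\fc=0$, and the Plancherel measures disappear.

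When $\sigma$ is built from principal series, $\fc$ is a character $\theta$ of the finite torus, $\pi_0$ is given by its central character $\chi$, and every factor can be computed.

\begin{thm}\label{T:B}
In Theorem \ref{T:A}, suppose that the constituents of $\sigma$ occur in principal series. Then
\[
\det\cT(w,\sigma)=\prod_{(\theta,\chi)\in\cE(\sigma)}\ \prod_{\beta>0,\ w\beta<0}
\begin{cases}
\gamma_\beta(\chi,\theta)^{-1}&\text{if }\beta(y_\theta)=0,\\
q\,\g(\theta_\beta)\,\mu_\beta(\chi)^{-1}&\text{if }\beta(y_\theta)>0,\\
\g(\theta_\beta)&\text{if }\beta(y_\theta)<0,
\end{cases}
\]
with the Gauss sums, gamma factors and Plancherel measures given in \eqref{E:g}, \eqref{E:gamma} and \eqref{E:mu}.
\end{thm}

This applies, for instance, to every irreducible representation of $\wt M$ with a vector fixed by a pro-$p$ Iwahori subgroup, under any of (a)--(d). The situation of \cite[Theorem 1.1]{GSS} is case (e) for a Levi subgroup of semisimple rank one. There we get the whole characteristic polynomial (Corollary \ref{C:char}).

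Some hypothesis on the cover is needed. In Example \ref{Eg:SL3} we show that, for the cubic cover of $\SL_3$, the determinant need not be a monomial times a product of rank-one factors.

In \S\ref{S:cov} we fix notation. In \S\ref{S:fin} we reduce the problem to determinants of intertwining operators on $K$-types. The main step is \S\ref{S:ind}, where we compute such a determinant for a Harish-Chandra induced $K$-type. Theorems \ref{T:A} and \ref{T:B} are proved in \S\ref{S:det} and \S\ref{S:ps}. In \S\ref{S:pos} we pass to constituents of principal series of arbitrary depth, for $p\nmid|W|$.

\subsection{Several remarks}
We do not treat covers with $p\mid n$, or representations whose supercuspidal support is non-toral and of positive depth. For tame covers outside (a)--(e), the results of \S\ref{S:fin} and \S\ref{S:ind} still hold. They reduce the determinant to $K$-types which are not Harish-Chandra induced, but we do not evaluate the contribution of these in general.

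The comparison of Whittaker spaces with the finite Gelfand--Graev representation in \S\ref{S:fin} follows known ideas: see DeBacker--Reeder \cite{DR} and Gao--Weissman \cite{GW} for supercuspidal representations, and Chan--Savin \cite{CS} and Gao--Gurevich--Karasiewicz \cite{GGK} for principal series. The last paper also decomposes the Whittaker space by Weyl orbits and studies orbits with parabolic stabilizer. Definition \ref{D:pol} is in the same spirit. For real groups, determinants of intertwining operators on $K$-types go back to Cohn \cite{Coh}. The shape of \eqref{E:main} was suggested by the triangular factorization of $R$-matrices, in view of the work of Brubaker, Buciumas and Bump \cite{BBB}.

\section{Covering groups}\label{S:cov}

\subsection{Notation}
Let $O$, $\fp$, $\varpi$ and $k=\mathbf F_q$ be the ring of integers, its maximal ideal, a uniformizer and the residue field. Fix a pinning of $G$, with Borel subgroup $B=TU$, roots $\Phi\supset\Delta$, cocharacter lattice $Y$ and root maps $e_\alpha$. Put $K=G(O)$, and let $K^+$ be the kernel of $K\to G_k:=G(k)$.

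The cover is attached to a Weyl-invariant quadratic form $Q$ on $Y$, with bilinear form $B_Q$. We put $Y_{Q,n}=\{y:B_Q(y,Y)\subset n\mathbf Z\}$ and $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. As in \cite{GSS}, we fix a splitting of $\wt G$ over $K$, and lift unipotent subgroups canonically. We use the elements
\[
\wt w_\alpha(t)=e_\alpha(t)e_{-\alpha}(-t^{-1})e_\alpha(t),\qquad \wt h_\alpha(t)=\wt w_\alpha(t)\wt w_\alpha(-1),
\]
and represent $W$ in $K$ by reduced products of the $\wt w_\alpha(1)$. One has
\begin{equation}\label{E:rel}
[y(a),y'(b)]=(a,b)_n^{B_Q(y,y')},\qquad \wt h_\alpha(a)\wt h_\alpha(b)=(a,b)_n^{Q(\alpha^\vee)}\wt h_\alpha(ab).
\end{equation}

All Levi and parabolic subgroups contain $T$. For a Levi subgroup $L$, let $W_L$ be its Weyl group and $\fa_L=(Y\otimes\R)^{W_L}$. A \emph{ray} of $L$ is the set of roots whose restrictions to $\fa_L$ are positive multiples of a given nonzero one; rays correspond to reduced relative roots. For $v\in Y^{W_L}$, the commutator $l\mapsto[v(\varpi),l]$ defines a character $\eta_v$ of $L_k$. It is trivial on unipotent elements, and its order divides $|\X|$.

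We write $i_P$ and $r_P$ for normalized induction and Jacquet functors, and $R_L^G$ and ${}^*R_L^G$ for their analogues over $k$. For a representation $\pi$ of $\wt L$, let $\pi^+$ be the $L_k$-module of vectors fixed by $K^+\cap L$. Then $(i_P\sigma)^+=R_M^G\sigma^+$. Root subgroups carry the measure for which $O$ has volume one. Composition factors $\JH(\pi)$ are always counted with multiplicity.

\subsection{Intertwining operators}
For parabolic subgroups $P=MN$ and $P'=MN'$, let
\[
J_{P'|P}(\sigma)f(g)=\int_{N'\cap N^-}f(ug)\,du .
\]
We use the following facts \cite[\S IV]{Wal}, \cite[\S2]{Li}. The integral converges after twisting $\sigma$ by an unramified character which is sufficiently positive on the roots in $N\cap N'^-$, and it is rational in the twist. The operator is functorial in $\sigma$ and compatible with induction in stages. One has $J_{P''|P}=J_{P''|P'}J_{P'|P}$ if no root changes sign twice along $P,P',P''$.

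If $P$ and $P'$ differ by one ray $\beta$, then $J_{P'|P}$ is induced from the Levi subgroup $L_\beta$ generated by $M$ and $\pm\beta$. For irreducible $\sigma$, the Plancherel measure is defined by $J_{P|P'}J_{P'|P}=\mu_\beta(\sigma)^{-1}$. If $\sigma$ is a subquotient of a representation induced from $\pi_0$ on $\wt L_0$, then $\mu_\beta(\sigma)=\prod_{\beta_0\subset\beta}\mu_{\beta_0}(\pi_0)$, over the rays $\beta_0$ of $L_0$.

Over $k$, let $j_{P'|P}$ be the average over $(N'\cap N^-)_k$. It satisfies the same product rule and is invertible \cite{HL}.

Fix an algebraic character $\lambda$ of $M$ which is positive on the coroots of $N$, and put $\sigma_z=\sigma\otimes z^{\val\circ\lambda}$. We use the same notation for representations of smaller Levi subgroups. The space $(i_P\sigma_z)^+$ does not depend on $z$.

\begin{lm}\label{L:lim}
On $(i_P\sigma_z)^+$, the operator $J_{P'|P}(\sigma_z)$ tends to $j_{P'|P}$ as $z\to0$.
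\end{lm}

\begin{proof}
Write $u\in N^-$ as an element of $Nm(u)K$, with $m(u)\in M$. Then $\val\,\lambda(m(u))\ge0$, with equality exactly when $u\in K$. The integral converges absolutely for small $z$, so in the limit only $N'\cap N^-\cap K$ contributes.
\end{proof}

\subsection{Local coefficients matrix}
Let $\psi$ be a character of $F$ which is trivial on $\fp$ but not on $O$. It gives characters of $U$ and $U_k$, with $\psi(e_\alpha(x))=\psi(x)$ for $\alpha\in\Delta$. Every nondegenerate character of $U$ has this form for some pinning. In \cite{GSS} the conductor is $O$, so the Weyl representatives there are normalized differently relative to the character of $U$. Such a change multiplies the operator $\cT(w,\sigma)$ below by a positive constant and by operators $\sigma(t)$, with $t$ lying over $Z(M)$.

Let $P$ be standard, and let $w_P=w_Gw_M$ be the product of the longest elements of $W$ and $W_M$. The Jacquet integral
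\[
\Omega_Pf=\int_{w_PN^-w_P^{-1}}f(w_P^{-1}u)\psi(u)^{-1}du
\]
gives an isomorphism $(i_P\sigma)_{U,\psi}\simeq\sigma_{U\cap M,\psi}$; see \cite[\S3.2]{GSS}. Let $w$ take the simple roots of $M$ into $\Delta$, and put $\Phi_w=\{\beta>0:w\beta<0\}$. Let $P_w$ be the standard parabolic subgroup with Levi factor $wMw^{-1}$, and let $P'=w^{-1}P_ww$. Then $T(w,\sigma)f(g)=J_{P'|P}(\sigma)f(w^{-1}g)$, and $\cT(w,\sigma)$ is defined by
\[
\Omega_{P_w}\circ T(w,\sigma)=\cT(w,\sigma)\circ\Omega_P .
\]
As in the linear case \cite{Sha}, it is functorial in $\sigma$ and compatible with induction in stages. It can be computed in any standard Levi subgroup containing $M$ and $w$, and $\cT(w_2w_1,\sigma)=\cT(w_2,{}^{w_1}\sigma)\cT(w_1,\sigma)$ when the lengths add.

The same definitions make sense over $k$, with $j$ in place of $J$. An irreducible $\psi$-generic representation $\rho$ of $M_k$ has a one-dimensional Whittaker space. It therefore gives a nonzero scalar, which we call $\epsilon(w,\rho)$.

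\subsection{Depth zero}
By \cite{HW}, an irreducible genuine supercuspidal representation of $\wt G$ of depth zero has the form
\begin{equation}\label{E:cusp}
\pi=\mathrm{ind}_{\wt N_x}^{\wt G}\,\rho .
\end{equation}
Here $x$ is a vertex of the reduced building and $N_x$ is its stabilizer. The representation $\rho$ is irreducible, trivial on the pro-unipotent radical $G_x^+$ of the parahoric subgroup $G_x$, and cuspidal on $\wt G_x/G_x^+$. We say that a representation of finite length has depth zero if the supercuspidal supports of its constituents have this form. This class is stable under $i_P$, $r_P$ and passage to subquotients.

\section{Whittaker spaces and the finite reductive quotient}\label{S:fin}

Let $\pi^\psi\subset\pi^+$ be the subspace on which $U_k$ acts by $\psi$. Let $o$ be the vertex fixed by $K$.

\begin{lm}\label{L:cusp}
Let $\pi$ be as in \eqref{E:cusp}.
\begin{enumerate}
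\item[(i)] If $x$ is not conjugate to $o$, then $\pi^+=0$. If $x=o$, then $\pi^+=\rho$.
\item[(ii)] The natural map $\pi^\psi\to\pi_{U,\psi}$ is bijective.
\item[(iii)] If $\pi^+$ contains an irreducible generic $\tau$, then $\pi^+$ is the sum of the distinct twists $\tau\otimes\eta_v$, $v\in Y^W$, each occurring once.
\end{enumerate}
\end{lm}

\begin{proof}
For $H\subset G$, Mackey theory decomposes $\pi|_H$ according to the $H$-orbits of vertices $x'$ conjugate to $x$. If $x'\ne o$, then the image of $K^+\cap G_{x'}$ in $G_{x'}/G_{x'}^+$ is the unipotent radical of a proper parabolic subgroup. This gives (i).

For (ii), let $H$ be $U$ or $U(O)K^+$; in the second case extend $\psi$ trivially to $K^+$. We may take $x'$ in the apartment of $T$. The image of $H\cap G_{x'}$ in $G_{x'}/G_{x'}^+$ is a maximal unipotent subgroup. If $x'$ contributes to $\pi_{H,\psi}$, then $\psi$ factors through this image. Among its root subgroups, $\psi$ can be nontrivial only on those given by $e_\alpha(O)$ with $\alpha\in\Delta$ and $\alpha(x')=0$, and these correspond to simple roots. By cuspidality, $\psi$ is nontrivial on all $|\Delta|$ simple root subgroups. Hence $x'=o$. For both choices of $H$, the contribution of $o$ is the finite Whittaker space of $\rho$.

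For (iii), the group $N_o$ is generated by $K$ and the $v(\varpi)$ with $v\in Y^W$. By Clifford theory, the constituents of $\pi^+$ are the $\tau\otimes\eta_v$, with a common multiplicity. The $\tau$-isotypic part is irreducible under $K$ and the lifts of those $v(\varpi)$ for which $\tau\otimes\eta_v\simeq\tau$. For such $v$, the character $\eta_v$ is trivial on $Z(G)_k$. So for two such $v,v'$ we get from \eqref{E:rel} that
\[
[v(\varpi),v'(\varpi)]=(\varpi,-1)_n^{B_Q(v,v')}=\eta_v(v'(-1))=1 .
\]
The lifts therefore have a common eigenvector among the Whittaker vectors of the isotypic part. This vector generates a single copy of $\tau$, which is stable under the lifts.
\end{proof}

\begin{prop}\label{P:Wh}
Let $\pi$ have depth zero.
\begin{enumerate}
\item[(i)] The map $\pi^\psi\to\pi_{U,\psi}$ is bijective. If $\pi=i_P\sigma$ with $P$ standard and $f\in\pi^\psi$, then $\Omega_Pf$ is the class of $f(w_P^{-1})\in\sigma^\psi$.
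\item[(ii)] For a parabolic subgroup $S=LV$, the natural map $(\pi^+)^{V_k}\to(r_S\pi)^+$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By the heredity theorem over $k$, a Whittaker vector of $R_M^G\sigma^+$ is supported on the big cell, and evaluation at $w_P^{-1}$ is a bijection $(i_P\sigma)^\psi\to\sigma^\psi$. So the integrand of $\Omega_Pf$ vanishes outside $K$, and is constant on the rest. This proves the formula. With Lemma \ref{L:cusp}(ii), it gives the bijectivity for representations induced from supercuspidal ones. Every irreducible representation is both a subrepresentation and a quotient of such a representation, and both functors are exact. The bijectivity follows in general.

(ii) This is the analogue of a theorem of Moy and Prasad \cite{MP}. The group $V(O)K^+$ has an Iwahori factorization, so the map is surjective by Jacquet's lemma. Its kernel is therefore an exact functor, and we may assume that $\pi$ is induced from a supercuspidal $\pi_0$. By Lemma \ref{L:cusp}(i), $\pi_0^+$ is cuspidal or zero. The Mackey formula over $k$ and the geometric lemma \cite[Theorem 5.2]{BZ} then give the same dimension for the two sides.
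\end{proof}

For a representation $\tau$ of $G_k$, define
\[
\delta_\tau(P'|P,\sigma_z)=\det\big(j_{P'|P}^{-1}J_{P'|P}(\sigma_z)\ \big|\ \Hom_{G_k}(\tau,(i_P\sigma_z)^+)\big).
\]
This rational function takes the value $1$ at $z=0$, by Lemma \ref{L:lim}.

\begin{cor}\label{C:red}
If $\sigma$ has depth zero, then
\[
\det\cT(w,\sigma_z)=\prod_\rho\epsilon(w,\rho)^{[\sigma^+:\rho]}\cdot\prod_\tau\delta_\tau(P'|P,\sigma_z),
\]
where $\rho$ and $\tau$ run over the irreducible $\psi$-generic representations of $M_k$ and $G_k$.
\end{cor}

\begin{proof}
By Proposition \ref{P:Wh}(i), $\cT(w,\sigma_z)$ is the composite of $j^{-1}J$, acting on $(i_P\sigma_z)^\psi$, with the corresponding operator over $k$. The space $(i_P\sigma_z)^\psi$ is the sum of the spaces $\Hom_{G_k}(\tau,(i_P\sigma_z)^+)\otimes\tau^\psi$, and each $\tau^\psi$ is a line.
\end{proof}

\section{Plancherel measure and induced $K$-types}\label{S:ind}

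Let $P=MN$ and $P'=MN'$ be parabolic subgroups, and let $\sigma$ have depth zero. Let $S=LV$ be a further parabolic subgroup. For $x\in W$ write $S_x=L_xV_x$ for $xSx^{-1}$, and put $M_x=M\cap L_x$ and $\sigma^x=r_{M\cap S_x}\sigma$.

\begin{prop}\label{P:ind}
Let $\tau=R_L^G\tau_L$. Then
\[
\delta_\tau(P'|P,\sigma_z)=\prod_{x\in W_M\backslash W/W_L}\ \prod_{\sigma'\in\JH(\sigma^x)}
\delta_{{}^x\tau_L}(P'\cap L_x|P\cap L_x,\sigma'_z)\prod_\beta\big[\mu_\beta(\sigma'_z)^{-1}\big]^{m(x,\sigma')}.
\]
Here $\beta$ runs over the rays of $M_x$ in $N\cap N'^-\cap V_x$, and
\[
m(x,\sigma')=\dim\Hom_{(L_x)_k}\big({}^x\tau_L,R_{M_x}^{L_x}\sigma'^+\big).
\]
\end{prop}

\begin{proof}
Both sides take the value $1$ at $z=0$. It suffices to prove the identity up to a monomial.

Let $\cA$ be the ring of regular functions on the torus of unramified characters $\nu$ of $M$. Its units are the monomials. Let $\sigma_\cA$ be the universal unramified twist of $\sigma$, and consider the free $\cA$-modules
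\[
\Lambda_P=\Hom_{G_k}\big(\tau,(i_P\sigma_\cA)^+\big),\qquad
\Lambda_{x,P}=\Hom_{(L_x)_k}\big({}^x\tau_L,(i_{P\cap L_x}\sigma^x_\cA)^+\big).
\]

\emph{Step 1.} Frobenius reciprocity gives a natural map
\[
\Lambda_P\to\Hom_{L_k}\big(\tau_L,(r_Si_P\sigma_\cA)^+\big).
\]
By the geometric lemma, the target has a filtration with graded pieces $\Lambda_{x,P}$. It comes from filtering the functions in $i_P\sigma_\cA$ by their supports, which lie in unions of double cosets $PxS$. In particular the target is free of finite rank. The map commutes with specialization, and is bijective at each $\nu$ by Proposition \ref{P:Wh}(ii). Hence it is an isomorphism, and we regard $\Lambda_P$ as filtered.

\emph{Step 2.} The groups $P*S_x=(M\cap S_x)N$ and $S_x*P=(P\cap L_x)V_x$ are parabolic, with Levi factor $M_x$. Consider the composite
\[
\Psi_{x,P}:\ i_P\sigma_\nu\longrightarrow i_{P*S_x}\sigma^x_\nu
\xrightarrow{\ J_{S_x*P|P*S_x}\ } i_{S_x}\big(i_{P\cap L_x}\sigma^x_\nu\big)
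\longrightarrow i_{P\cap L_x}\sigma^x_\nu .
\]
The first arrow is induced by $\sigma\to i_{M\cap S_x}\sigma^x$, and the last is evaluation at $1$. The middle operator is an integral over $V_x\cap N^-$. It converges for sufficiently dominant $\nu$, and is rational in $\nu$. After translation by $x$, we obtain a map $\Psi_{x,P}:\Lambda_P\to\Lambda_{x,P}$ over the fraction field of $\cA$.

The integral only involves values on $PxS$. So $\Psi_{x,P}$ kills the steps of the filtration which precede $x$. On the step indexed by $x$, it is the integral that defines the isomorphism of the geometric lemma. Thus $\bigoplus_x\Psi_{x,P}$ is block triangular, and its diagonal blocks are isomorphisms of $\cA$-modules. We conclude that
\begin{equation}\label{E:unit}
\det\Big(\bigoplus_x\Psi_{x,P}\Big)\in\cA^\times .
\end{equation}
The same holds for $P'$.

\emph{Step 3.} Let $\beta$ be a ray of $M_x$ in $N$, and let $\nu$ be generic. Apply the geometric lemma to the representation of $\wt L_\beta$ induced from $\sigma^x_\nu$. An element of $W_{L_\beta}\smallsetminus W_{M_x}$ does not fix $\lambda$. Hence the piece of the Jacquet module given by the closed cell has no central exponent in common with the other pieces. By Frobenius reciprocity, every endomorphism of the induced representation is induced from an endomorphism of $\sigma^x_\nu$.

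In particular, the composite of the two intertwining operators across $\beta$ is induced from an endomorphism $\zeta_\beta$ of $\sigma^x_\nu$. By functoriality, $\zeta_\beta$ commutes with all intertwining operators, preserves a composition series, and acts on a factor $\sigma'_\nu$ by $\mu_\beta(\sigma'_\nu)^{-1}$.

Along $P*S_x,\ P'*S_x,\ S_x*P'$, the rays which change sign twice are those in $N\cap N'^-\cap V_x$. Let $\zeta_x$ be the product of the corresponding $\zeta_\beta$. Along $P*S_x,\ S_x*P,\ S_x*P'$, no ray changes sign twice. Factoring into rank-one operators, we get
\[
J_{S_x*P'|P'*S_x}\,J_{P'*S_x|P*S_x}=\zeta_x\,J_{S_x*P'|P*S_x}=\zeta_x\,J_{S_x*P'|S_x*P}\,J_{S_x*P|P*S_x}.
\]
The operator $J_{P'*S_x|P*S_x}$ is compatible with $J_{P'|P}(\sigma_\nu)$, and $J_{S_x*P'|S_x*P}$ is induced from $\wt L_x$. Therefore
\[
\Psi_{x,P'}\circ J_{P'|P}(\sigma_\nu)=\zeta_x\circ J_{P'\cap L_x|P\cap L_x}(\sigma^x_\nu)\circ\Psi_{x,P}.
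\]

Take the sum over $x$, pass to determinants, and use \eqref{E:unit} and a composition series of $\sigma^x$. This proves the identity up to a unit of $\cA$. Every factor is a product of rank-one terms for rays in $N$, and $\lambda$ is positive on these. So we may restrict to the curve $\nu=z^{\val\circ\lambda}$.
\end{proof}

\section{The determinant for a general parabolic subgroup}\label{S:det}

\subsection{Polarizations}
We use the Harish-Chandra theory of $G_k$, and the multiplicity one and heredity theorems for its Gelfand--Graev representation \cite{DM}. Let $\mathscr C$ be the set of pairs $\fc=(L_0,\tau_0)$, where $\tau_0$ is an irreducible cuspidal representation of $(L_0)_k$ such that $R_{L_0}^G\tau_0$ is $\psi$-generic. The group $W$ acts on $\mathscr C$; write $W_\fc$ for the stabilizer of $\fc$.

The representation $R_{L_0}^G\tau_0$ has a unique generic constituent $\tau_\fc$, which occurs once. For $L\supset L_0$, let $\tau_\fc^L$ be the unique constituent of $R_{L_0}^L\tau_0$ such that $R_L^G\tau_\fc^L$ contains $\tau_\fc$. If $L$ is standard, then $\fc\mapsto\tau_\fc^L$ is a bijection from the $W_L$-orbits of pairs with $L_0\subset L$ to the irreducible $\psi$-generic representations of $L_k$. We put $\epsilon(w,\fc)=\epsilon(w,\tau_\fc^M)$.

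\begin{dfn}\label{D:pol}
A \emph{polarization} of a $W$-orbit in $\mathscr C$ is a $W$-equivariant map $\fc=(L_0,\tau_0)\mapsto y_\fc\in\fa_{L_0}$ with the following property. If $u\in W$ fixes $y_\fc$, and $u\fc=(L_0,\tau_0\otimes\eta_v)$ for some $v\in Y^{W_{L_0}}$, then $u\fc=\fc$.

We call $\sigma$ \emph{polarizable} if the orbit of every $\fc$ with $L_0\subset M$ and $\tau_\fc^M\subset\sigma^+$ has a polarization.
\end{dfn}

To define an equivariant map, it is enough to give one vector $y_\fc$ fixed by $W_\fc$.

\begin{prop}\label{P:pol}
In each of the cases \textup{(a)--(e)} of Theorem \ref{T:A}, $\sigma$ is polarizable.
\end{prop}

\begin{proof}
(a) Write $\tau_0=\bigotimes_i\rho_i$ on a product of general linear groups. Choose an injective real-valued function $\xi$ on the cuspidal representations of all the groups $\GL_m(k)$. Let $y_\fc$ equal $\xi(\rho_i)$ on the $i$-th block. An element normalizing $L_0$ and fixing $y_\fc$ permutes blocks with the same $\rho_i$, so it fixes $\fc$.

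(b) Now $\tau_0=\bigotimes_i\rho_i\otimes\tau'$, with $\tau'$ on a semisimple classical factor, possibly trivial. Choose $\xi$ with $\xi(\rho^\vee)=-\xi(\rho)$, injective on the representations which are not self-dual, and define $y_\fc$ as before. Let $u$ and $v$ be as in the definition. The character $\eta_v$ has odd order, so it is trivial on the classical factor. Let $\eta_i$ be its component on the $i$-th block. Since $u$ fixes $y_\fc$, we have $\xi(\rho_i\eta_i)=\xi(\rho_i)$. If this number is nonzero, then $\rho_i\eta_i\simeq\rho_i$. Otherwise both representations are self-dual, so $\rho_i\eta_i^2\simeq\rho_i$, and again $\rho_i\eta_i\simeq\rho_i$.

(c) The set $\Xi$ of twists $\tau_0\otimes\eta_v$ is a torsor under a finite quotient $A$ of $Y^{W_{L_0}}$, of order prime to $|W|$. The subgroup $W'\subset W$ which normalizes $L_0$ and preserves $\Xi$ acts affinely on $\Xi$. By averaging, it has a fixed point $\tau_1$. Write $\tau_0=\tau_1\otimes\eta_y$. The class of $y$ in $A$ is fixed by $W_\fc$. We may replace $y$ by $m\sum_{u\in W_\fc}uy$, where $m|W_\fc|\equiv1\bmod|A|$, and so assume that $W_\fc$ fixes $y$. Take $y_\fc=y$. An element $u$ as in the definition lies in $W'$. It fixes $\tau_1$ and $y$, hence $\tau_0$.

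(d) Here $\fc=(T,\theta)$. Write $\theta=\theta_1\theta_2$, where the order of $\theta_1$ involves only primes dividing $|\X|$, and the order of $\theta_2$ is prime to $|\X|$. View these characters as elements of the dual torus. If $\ell$ is good and prime to $|Z(G)/Z(G)^0|$, then the centralizer of a semisimple $\ell$-element in the dual group is a connected Levi subgroup \cite{Ste}, \cite[\S2]{GH}. Intersections of parabolic subgroups of $W$ are parabolic. So the stabilizer of $\theta_1$ is the stabilizer of a vector, which we take for $y_\fc$. If $u$ fixes $\theta_1$ and $u\theta=\theta\eta_v$, then $\eta_v=u\theta_2/\theta_2$ has order prime to $|\X|$. Hence $\eta_v=1$.

(e) Here $L_0=M$, and $W_M$ has index at most two in its normalizer. If $W_\fc$ is the whole normalizer, take $y_\fc=0$. Otherwise $W_\fc=W_M$, and we take $y_\fc\in\fa_M$ with stabilizer $W_M$.
\end{proof}

Fix polarizations. Let $S_\fc=L_\fc V_\fc$ be the parabolic subgroup whose roots are those with $\beta(y_\fc)\ge0$.

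\begin{lm}\label{L:type}
Let $\fc=(L_0,\tau_0)$ and $L\supset L_0$.
\begin{enumerate}
\item[(i)] One has $R_{L\cap L_\fc}^L\tau_\fc^{L\cap L_\fc}=\tau_\fc^L$.
\item[(ii)] Suppose that $L\subset L_\fc$. Let $\pi_0$ be an irreducible supercuspidal representation of $\wt L_0$ of depth zero with $\tau_0\subset\pi_0^+$. Then $\tau_\fc^L$ occurs exactly once in $R_{L_0}^L\pi_0^+$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Since $W_\fc\subset W_{L_\fc}$, the Mackey formula shows that $R_{L_0}^L\tau_0$ and $R_{L_0}^{L\cap L_\fc}\tau_0$ have endomorphism algebras of the same dimension. So induction to $L$ preserves the irreducibility of the constituents of the latter.

(ii) By Lemma \ref{L:cusp}(iii), $\pi_0^+$ is a multiplicity-free sum of twists $\tau_0\otimes\eta_v$. A twist contributes only if it is $W_L$-conjugate to $\tau_0$. It then equals $\tau_0$, by Definition \ref{D:pol}.
\end{proof}

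\subsection{The multiset $\cE(\sigma)$}
Let $\fc=(L_0,\tau_0)$ run over representatives of the $W_M$-orbits of pairs with $L_0\subset M$ and $\tau_\fc^M\subset\sigma^+$. For each $\fc$, let $\sigma'$ run over those elements of $\JH(r_{M\cap S_\fc}\sigma)$ for which $\sigma'^+$ contains $\tau_\fc^{M\cap L_\fc}$. By the uniqueness of cuspidal supports over $k$, we can choose a representative $(L_0,\pi_0)$ of the supercuspidal support of $\sigma'$ with $\tau_0\subset\pi_0^+$. We let $\cE(\sigma)$ be the multiset of the resulting pairs $(\fc,\pi_0)$.

By Proposition \ref{P:Wh}(ii) and Lemma \ref{L:type}, the number of $\sigma'$ for a given $\fc$ is $[\sigma^+:\tau_\fc^M]$. In particular $|\cE(\sigma)|=\dim\Wh(\sigma)$.

Let $\beta\subset\Phi_w$ be a ray of $L_0$ with $\beta(y_\fc)=0$, so that $L_\beta\subset L_\fc$. Let $P_\beta$ be the parabolic subgroup of $L_\beta$ with Levi factor $L_0$ in which $\beta$ is positive. We define
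\[
\kappa_\beta(\fc,\pi_{0,z})=\delta_{\tau_\fc^{L_\beta}}(P_\beta^-|P_\beta,\pi_{0,z}).
\]
By Lemma \ref{L:type}(ii), this is the scalar by which $j^{-1}J$ acts on a line. After conjugating $P_\beta$ to standard position, it is an eigenvalue of a rank-one local coefficients matrix of $\pi_{0,z}$, divided by its value at $z=0$.

\begin{thm}\label{T:main}
Formula \eqref{E:main} holds for every polarizable $\sigma$ of depth zero, with $\beta$ running over the rays of $L_0$ contained in $\Phi_w$.
\end{thm}

Together with Proposition \ref{P:pol}, this gives Theorem \ref{T:A}.

\begin{proof}
We start from Corollary \ref{C:red}. Its first product is $\prod_{\cE(\sigma)}\epsilon(w,\fc)$, by the count just made. A generic $\tau$ occurring in $(i_P\sigma)^+$ is $\tau_\fc$ for some $\fc$ in a polarized orbit $\mathcal O$. By Lemma \ref{L:type}(i), we can apply Proposition \ref{P:ind} with $S=S_\fc$ and $\tau_L=\tau_\fc^{L_\fc}$.

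The double cosets $x$ correspond to the $W_M$-orbits of the vectors $y=xy_\fc$. Fix $x$. The elements $\fc'\in\mathcal O$ with $y_{\fc'}=y$ form a single $W_{L_x}$-orbit. For all of them $S_{\fc'}=S_x$ and $\tau_{\fc'}^{L_x}={}^x\tau_L$. By the definition of the types $\tau_{\fc'}^{M_x}$, we have
\[
{}^*R_{M_x}^{L_x}({}^x\tau_L)=\bigoplus_{\fc'}\tau_{\fc'}^{M_x},
\]
where $\fc'$ runs over those of these elements whose Levi subgroup lies in $M$, modulo $W_{M_x}$. The stabilizer of $y$ in $W_M$ is $W_{M_x}$. So, as $x$ varies, $\fc'$ runs exactly once over the $W_M$-orbits of elements of $\mathcal O$ with Levi subgroup in $M$.

It follows that $m(x,\sigma')>0$ exactly when $\sigma'$ contains some $\tau_{\fc'}^{M_x}$, that is, when it gives an element $(\fc',\pi_0)$ of $\cE(\sigma)$. In that case $m(x,\sigma')=1$ by Lemma \ref{L:type}(ii), and $\fc'$ is unique.

It remains to identify the factor attached to such a $\sigma'$. The roots in $N\cap N'^-$ form the set $\Phi_w$, and those in $V_x$ are the ones positive on $y$. By the multiplicativity of Plancherel measures, the product over $\beta$ in Proposition \ref{P:ind} is the last product in \eqref{E:main}.

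Next, $\sigma'$ is a subquotient of a representation induced from $\pi_0$. The type ${}^x\tau_L$ occurs once in the representation of $\wt L_x$ induced from either of them. So $\delta_{{}^x\tau_L}$ may be computed on the representation induced from $\pi_0$. There $J$ and $j$ factor in the same way into rank-one operators, one for each ray $\beta\subset\Phi_w$ of $L_0$ with $\beta(y)=0$. Each of these is induced from $L_\beta$, and maps one line to another. By Frobenius reciprocity, these lines come from the type $\tau_{\fc'}^{L_\beta}$. Hence on them $J=\kappa_\beta(\fc',\pi_{0,z})\,j$. This gives the remaining product in \eqref{E:main}.
\end{proof}

\section{Principal series and gamma factors}\label{S:ps}

\subsection{Rank one}
Let $\pi_0$ be an irreducible genuine representation of $\wt T$, with central character $\chi$. For $\alpha\in\Delta$ and $x=t^{-1}$, the definitions give
\[
\wt w_\alpha(1)^{-1}e_\alpha(x)\wt w_\alpha(1)^{-1}=e_\alpha(-t)\,\wt h_\alpha(t)\,\wt w_\alpha(1)^{-1}e_\alpha(-t).
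\]
Apply $\Omega_B\circ T(w_\alpha,\pi_0)$ to a function supported on the big cell and use this identity. One obtains, as in \cite{Szp1},
\begin{equation}\label{E:rk1}
\cT(w_\alpha,\pi_0)=\int_{\fp^{-m}}\pi_0(\wt h_\alpha(t))\,\psi(-t)\,\frac{dt}{|t|}\qquad(m\gg0),
\end{equation}
in the sense of rational continuation.

For an arbitrary root $\beta$, choose $u\in W$ with $\alpha=u\beta$ simple, and put $\wt h_\beta(t)=u^{-1}\wt h_\alpha(t)u$. Let $a_\beta$ be the integral \eqref{E:rk1} with $\wt h_\beta$ in place of $\wt h_\alpha$. A reduced decomposition of $w$ orders $\Phi_w$ and provides such elements $u$. With these choices, $\cT(w,\pi_0)$ is the ordered product of the $a_\beta$ for $\beta\in\Phi_w$.

Suppose that $\pi_0$ has depth zero. It is a sum of eigenlines for distinct characters $\theta$ of $T_k$. Put $\theta_\beta=\theta\circ\beta^\vee$, $\chi_\beta=\chi(\wt h_\beta(\varpi^{n_\beta}))$ and
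\begin{equation}\label{E:g}
\g(\theta_\beta)=q^{-1}\sum_{t\in k^\times}\theta_\beta(t)\psi(-t).
\end{equation}
Let $v$ lie in the $\theta$-eigenline. In $a_\beta v$, the shells $\val(t)<0$ contribute nothing, since $\pi_0(\wt h_\beta(t))$ is invariant under $1+\fp$. The units contribute $\g(\theta_\beta)v$. By \eqref{E:rel}, the shell $\val(t)=i>0$ contributes $(1-q^{-1})\pi_0(\wt h_\beta(\varpi^i))v$ if
\begin{equation}\label{E:i}
\theta_\beta=(\varpi,\cdot)_n^{iQ(\beta^\vee)},
\end{equation}
and contributes nothing otherwise. So $a_\beta v=\g(\theta_\beta)v$ if $\theta_\beta^{n_\beta}\ne1$. If $\theta_\beta^{n_\beta}=1$, there is a unique $i\in[1,n_\beta]$ satisfying \eqref{E:i}, and
\begin{equation}\label{E:a}
a_\beta v=\g(\theta_\beta)v+\frac{1-q^{-1}}{1-\chi_\beta}\,\pi_0(\wt h_\beta(\varpi^i))v .
\end{equation}
By \eqref{E:rel} and \eqref{E:i}, the last vector has weight $w_\beta\theta$. If $w_\beta\theta=\theta$, then $\wt h_\beta(\varpi^i)$ is central in $\wt T$. We therefore put
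\begin{equation}\label{E:gamma}
\gamma_\beta(\chi,\theta)^{-1}=
\begin{cases}
\g(\theta_\beta)+\dfrac{(1-q^{-1})\,\chi(\wt h_\beta(\varpi^i))}{1-\chi_\beta}&\text{if }\theta_\beta^{n_\beta}=1\text{ and }w_\beta\theta=\theta,\\[2mm]
\g(\theta_\beta)&\text{otherwise.}
\end{cases}
\end{equation}
For $\theta_\beta=1$ this equals $(\chi_\beta-q^{-1})/(1-\chi_\beta)$, the reciprocal of a Tate gamma factor for our $\psi$. The only other possibility in the first line is that $\theta_\beta$ is quadratic and $i=n_\beta/2$. This is the metaplectic gamma factor. The Plancherel measure is known \cite[Theorem 5.1]{GoSz}:
\begin{equation}\label{E:mu}
q\,\mu_\beta(\chi)^{-1}=
\begin{cases}
\dfrac{(1-q\chi_\beta)(1-q^{-1}\chi_\beta)}{(1-\chi_\beta)^2}&\text{if }\theta_\beta^{n_\beta}=1,\\[2mm]
1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:B}]
Over $k$, only the units occur in \eqref{E:rk1}. Hence $\epsilon(w,\theta)=\prod_{\beta\in\Phi_w}\g(\theta_\beta)$. Suppose that $\beta(y_\theta)=0$. By Definition \ref{D:pol} and \eqref{E:a}, the $\theta$-eigenline is stable under $a_\beta$. Conjugating $\beta$ to a simple root and using Proposition \ref{P:Wh}(i), we get $\kappa_\beta=\gamma_\beta(\chi,\theta)^{-1}/\g(\theta_\beta)$. Finally $[\mu_\beta^{-1}]=q\mu_\beta^{-1}$ by \eqref{E:mu}. Now apply Theorem \ref{T:main}.
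\end{proof}

\begin{cor}\label{C:char}
Let $\wt G$ be any tame cover, $\alpha\in\Delta$, and $\pi_0$ of depth zero. If the weights $\theta$ of $\pi_0$ satisfy $\theta_\alpha^{n_\alpha}=1$, then the characteristic polynomial of $\cT(w_\alpha,\pi_0)$ is
\[
\prod_{w_\alpha\theta=\theta}\big(X-\gamma_\alpha(\chi,\theta)^{-1}\big)
\prod_{\{\theta\ne w_\alpha\theta\}}\Big(X^2-\big(\g(\theta_\alpha)+\g(\theta_\alpha^{-1})\big)X+\theta_\alpha(-1)\mu_\alpha(\chi)^{-1}\Big).
\]
Otherwise it is $\prod_\theta(X-\g(\theta_\alpha))$.
\end{cor}

\begin{proof}
By \eqref{E:a}, the operator has blocks of size one or two. For a block of size two, one has $\g(\theta_\alpha)\g(\theta_\alpha^{-1})=\theta_\alpha(-1)q^{-1}$ and $\wt h_\alpha(\varpi^i)\wt h_\alpha(\varpi^{n_\alpha-i})=\theta_\alpha(-1)\wt h_\alpha(\varpi^{n_\alpha})$. Its determinant is therefore
\[
\theta_\alpha(-1)\Big(q^{-1}-\frac{(1-q^{-1})^2\chi_\alpha}{(1-\chi_\alpha)^2}\Big)=\theta_\alpha(-1)\mu_\alpha(\chi)^{-1}.\qedhere
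\]
\end{proof}

\subsection{Two examples}

\begin{eg}
Take the Savin cover of $\GL_{r+1}$, for which $B_Q(e_i,e_j)=-2\delta_{ij}$, and put $m=n/\gcd(2,n)$. Let $M=\GL_r\times\GL_1$ and $w=w_P$. Let $\sigma$ be an unramified theta representation of $\wt M$. Its Jacquet module is a single $\pi_0$, with $\chi_\alpha=q$ for the simple roots $\alpha$ of $M$. For $\beta_j=e_j-e_{r+1}$, write $\chi_{\beta_j}=q^{r-j}Z$.

The weights of $\pi_0$ are indexed by $y\in\{1,\dots,m\}^{r+1}$, and we take $y_\theta=y$. For each simple root $\alpha$ of $M$, the Jacquet module of $\sigma$ on $\wt L_\alpha$ lies in the kernel of $T(w_\alpha,\pi_0)$. By \eqref{E:gamma}, it has no Whittaker vector of weight $\theta$ with $\theta_\alpha=1$. So $\cE(\sigma)$ is indexed by the $y$ with $y_1>\dots>y_r$.

We omit the Gauss sums. If $y_{r+1}$ is one of $y_1,\dots,y_r$, the factor attached to $y$ telescopes to $(1-q^rZ)/(1-q^{r-1}Z)$. Otherwise it is this quotient times $(1-q^{r-l-1}Z)/(1-q^{r-l}Z)$, where $l$ is the number of $y_j>y_{r+1}$. Each subset of $\{1,\dots,m\}$ of size $r+1$ gives every $l\in[0,r]$ once. Hence
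\[
\det\cT(w,\sigma)=\prod_{\cE(\sigma)}\epsilon(w,\theta)\cdot
\frac{(1-q^rZ)^{d-e}(1-q^{-1}Z)^e}{(1-q^{r-1}Z)^d},\qquad d=m\binom mr,\quad e=\binom m{r+1}.
\]
\end{eg}

\begin{eg}\label{Eg:SL3}
Let $G=\SL_3$, $n=3$ and $Q(\alpha^\vee)=1$. Let $M$ have the simple root $\alpha_1$, and let $w=w_{\alpha_1}w_{\alpha_2}$. Then $\cT(w,\pi_0)=a_{\alpha_1+\alpha_2}a_{\alpha_2}$. Take $\pi_0$ unramified with $\chi_{\alpha_1}=q$, and let $\sigma$ be the kernel of $T(w_{\alpha_1},\pi_0)$ on $\wt M$.

The elements $H_j=\wt h_{\alpha_j}(\varpi)$ commute, and $H_2H_1^{-1}$ is central in $\wt T$. Put $x=\chi(H_2H_1^{-1})$. Then $\chi_{\alpha_2}=qx^3$ and $\chi_{\alpha_1+\alpha_2}=q^2x^3$, and $\wt h_{\alpha_1+\alpha_2}(\varpi)=H_1H_2$. The weights of $\pi_0$ are $1,\theta,\theta^{-1}$, where $\theta_{\alpha_1}=\theta_{\alpha_2}=(\varpi,\cdot)_3$.

Let $v$ have weight $\theta$, and put $v'=H_1v$, $g=\g(\theta_{\alpha_1})$ and $g'=\g(\theta_{\alpha_1}^{-1})=(qg)^{-1}$. In the basis $v,v'$, formula \eqref{E:a} gives
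\[
a_{\alpha_1}=\begin{pmatrix}g&-1\\-q^{-1}&g'\end{pmatrix},\quad
a_{\alpha_2}=\begin{pmatrix}g&bqx^2\\bx&g'\end{pmatrix},\quad
a_{\alpha_1+\alpha_2}=\begin{pmatrix}g'&b'qx\\b'qx^2&g\end{pmatrix},
\]
with $b=(1-q^{-1})/(1-qx^3)$ and $b'=(1-q^{-1})/(1-q^2x^3)$. On the weight $1$, the operator $a_{\alpha_1}$ is nonzero. So $\sigma_{U\cap M,\psi}=\ker a_{\alpha_1}$ is the line spanned by $v+gv'$. We find
\[
a_{\alpha_2}(v+gv')=\frac{1-x}{1-qx^3}\Big(g(1+x+qx^2)\,v+q^{-1}(1+qx+qx^2)\,v'\Big).
\]
Applying $a_{\alpha_1+\alpha_2}$ gives
\[
\cT(w,\sigma)=\frac{(1-x)(1+qx+q^2x^2)}{q\,(1-q^2x^3)} .
\]
This vanishes at $x=1$ and at no other cube root of unity. All the factors \eqref{E:gamma} and \eqref{E:mu} are functions of $x^3$ here. Hence $\det\cT(w,\sigma)$ is not a monomial times a product of such factors.
\end{eg}

\section{Principal series of positive depth}\label{S:pos}

Let $\varphi$ be a character of $F^\times$ of conductor $f\ge2$. Choose $t_\varphi\in F^\times$ such that $\varphi(1+x)=\psi(t_\varphi x)$ for $x\in\fp^{f-1}$. Put
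\[
\Gamma(\varphi)=\int_{t_\varphi(1+\fp)}\varphi(t)\psi(-t)\frac{dt}{|t|}.
\]
The integral over any other coset of $1+\fp$ vanishes, as one sees by averaging over $1+\fp^{f-1}$. So $\Gamma(\varphi)$ is the usual nonzero Gauss sum.

\begin{prop}\label{P:stab}
Let $\sigma$ be a subquotient of a depth zero principal series of $\wt M$. Let $\phi$ be a character of $M$ such that $\phi_\beta=\phi\circ\beta^\vee$ is nontrivial on $1+\fp$ for all $\beta\in\Phi_w$. Then the ordered product $t_w=\prod_{\beta\in\Phi_w}\wt h_\beta(t_{\phi_\beta})$ lies over $Z(M)$, and
\[
\cT(w,\sigma\otimes\phi)=\prod_{\beta\in\Phi_w}\Gamma(\phi_\beta)\cdot\sigma(t_w)\quad\text{on }\sigma_{U\cap M,\psi}.
\]
\end{prop}

\begin{proof}
The set $\Phi_w$ is $W_M$-stable, and $\phi_\beta$ is constant on $W_M$-orbits. The sum of the coroots in an orbit is central in $M$, so $t_w$ lies over $Z(M)$. If $\pi_0$ has depth zero, then \eqref{E:rk1} for $\pi_0\otimes\phi$ gives $a_\beta=\Gamma(\phi_\beta)\pi_0(\wt h_\beta(t_{\phi_\beta}))$. Hence $\cT(w,\pi_0\otimes\phi)$ is $\prod\Gamma(\phi_\beta)\cdot\pi_0(t_w)$. The element $t_w$ commutes with the unipotent elements of $M$, so the Jacquet integral for $\wt M$ is $t_w$-equivariant. This proves the formula for the principal series, and it passes to subquotients.
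\end{proof}

The element $t_w^n$ is central in $\wt M$. For irreducible $\sigma$, the central character thus determines the factor $\det\sigma(t_w)$ up to an $n$-th root of unity. We leave this factor in the form of a determinant.

\begin{thm}\label{T:pos}
Assume that $p\nmid|W|$, and that every prime dividing $|\X|$ is good for $G$ and prime to $|Z(G)/Z(G)^0|$. Let $\sigma$ be an irreducible subquotient of any genuine principal series of $\wt M$. Then $\sigma$ is induced from $\sigma^0\otimes\phi$ on a standard Levi subgroup, with $\sigma^0$ of depth zero and $\phi$ a character. The operator $\cT(w,\sigma)$ is conjugate to a product of corank-one operators for conjugates of $\sigma^0\otimes\phi$. Each of these is either given by Proposition \ref{P:stab}, or has its determinant given by Theorem \ref{T:B} for a Levi subgroup of $G$.
\end{thm}

\begin{proof}
The first assertion is proved as in the linear case \cite{Roc}. Embed $\sigma$ in a principal series induced from $\pi_0$. The group $T\cap K^+$ is central in $\wt T$, and acts on $\pi_0$ by a character $\theta^+$ of $p$-power order. Put $\Phi^0=\{\beta:\theta^+\circ\beta^\vee=1\}$.

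The lattice spanned by the coroots of $\Phi^0$ has index prime to $p$ in its saturation, because $p\nmid|W|$. So $\theta^+$ is trivial on the saturation. Hence $\Phi^0$ is the root system of a Levi subgroup $G^0$, and $\theta^+$ extends to a character $\phi$ of $G^0$. By averaging, $\theta^+$ is a product of characters of the form $\varphi\circ\xi$, where $\varphi$ is a character of $1+\fp$ and $\xi$ is an algebraic character of $T$ fixed by the stabilizer of $\theta^+$ in $W$. This stabilizer is therefore parabolic. Since $p$ is odd, its reflections come from $\Phi^0$, so it equals $W_{G^0}$.

Let $\alpha$ be a simple root of $M$. If $\alpha\in\Phi^0$, then $w_\alpha$ fixes $\theta^+$. If not, then $T(w_\alpha,\pi_0)$ is regular. Its composite with the opposite operator is a scalar, which is nonzero by Proposition \ref{P:stab}, so it is an isomorphism. It follows that every $W_M$-conjugate of $\theta^+$ occurs in the Jacquet module of every irreducible subquotient of the principal series. In particular we may assume that $M^0=M\cap G^0$ is standard.

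Choose an irreducible quotient $\sigma'$ of the Jacquet module of $\sigma$ on $\wt M^0$, such that $\theta^+$ occurs in the Jacquet module of $\sigma'$. Then $\sigma$ embeds in the representation induced from $\sigma'$. By the geometric lemma, the $\theta^+$-part of the Jacquet module of this induced representation has the same length as the Jacquet module of $\sigma'$. So it all comes from $\sigma$, and the embedding is an isomorphism. The representation $\sigma^0=\sigma'\otimes\phi^{-1}$ has depth zero.

Now $\cT(w,\sigma)$ is conjugate to $\cT(w,\sigma^0\otimes\phi)$. By \cite[Lemma 2.1.2]{Sha}, the latter is a product of operators for pairs $M_i\subset G_i$ of standard Levi subgroups. Here $M_i$ is a conjugate of $M^0$, and is maximal in $G_i$. The corresponding conjugate of $G^0$ meets $G_i$ in $M_i$ or in $G_i$. In the first case Proposition \ref{P:stab} applies. In the second case the conjugate of $\phi$ is a character of $G_i$, and twisting by it does not change the operator. The hypothesis on $|\X|$ passes to Levi subgroups, so Theorem \ref{T:B} applies to $G_i$.
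\end{proof}

\begin{thebibliography}{GoSz}
\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).
\bibitem[BBB]{BBB} B. Brubaker, V. Buciumas and D. Bump, \emph{A Yang--Baxter equation for metaplectic ice}, arXiv:1604.02206.
\bibitem[BD]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES 94 (2001).
\bibitem[CS]{CS} K. Y. Chan and G. Savin, \emph{Iwahori component of the Gelfand--Graev representation}, Math. Z. 288 (2018).
\bibitem[Coh]{Coh} L. Cohn, \emph{Analytic theory of the Harish-Chandra $C$-function}, Lecture Notes in Math. 429, Springer, 1974.
\bibitem[DR]{DR} S. DeBacker and M. Reeder, \emph{Depth-zero supercuspidal $L$-packets and their stability}, Ann. of Math. 169 (2009).
\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge Univ. Press, 1991.
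\bibitem[GGK]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, arXiv:2204.13053.
\bibitem[GSS]{GSS} F. Gao, F. Shahidi and D. Szpruch, \emph{Local coefficients and gamma factors for principal series of covering groups}, arXiv:1902.02686.
\bibitem[GSS$'$]{GSS3} F. Gao, F. Shahidi and D. Szpruch, \emph{Restrictions, $L$-parameters, and local coefficients for genuine representations}, arXiv:2102.08859.
\bibitem[GW]{GW} F. Gao and M. H. Weissman, \emph{Whittaker models for depth zero representations of covering groups}, arXiv:1705.07557.
\bibitem[GH]{GH} M. Geck and G. Hiss, \emph{Basic sets of Brauer characters of finite groups of Lie type}, J. Reine Angew. Math. 418 (1991).
\bibitem[GoSz]{GoSz} D. Goldberg and D. Szpruch, \emph{Plancherel measures for coverings of $p$-adic $\SL_2(F)$}, Int. J. Number Theory 12 (2016).
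\bibitem[HW]{HW} T. K. Howard and M. H. Weissman, \emph{Depth zero representations of nonlinear covers of $p$-adic groups}, Int. Math. Res. Not. (2009), arXiv:0812.3870.
\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994).
\bibitem[Li]{Li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem[Roc]{Roc} A. Roche, \emph{Parabolic induction and the Bernstein decomposition}, Compositio Math. 134 (2002).
\bibitem[Sha]{Sha} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).
\bibitem[Ste]{Ste} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).
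\bibitem[Szp1]{Szp1} D. Szpruch, \emph{On Shahidi local coefficients matrix}, arXiv:1609.08122.
\bibitem[Szp2]{Szp2} D. Szpruch, \emph{A $p$-adic analog of Hasse--Davenport product relation involving $\epsilon$-factors}, arXiv:2306.10928.
\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\end{thebibliography}

\end{document}
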